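\documentclass[onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Simplicity of the Lyapunov spectrum for products of non-compact random operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_i$ be independent random elements of a von Neumann algebra with a finite trace. The Lyapunov exponents of $\Pi_n=X_1X_2\cdots X_n$ form a probability distribution. This paper asks when the distribution has no atoms. For matrices, the corresponding question of simplicity was answered by Guivarc'h and Raugi and by Goldsheid and Margulis.

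It is proved that, under a general position condition, the gaps between logarithms of singular values of $\Pi_n$ either stay bounded or grow linearly. For a free group factor this gives a dichotomy. If the law of $X_i$ charges two non-commuting elements of the group, then either $X_i$ is a scalar multiple of a unitary, or the Lyapunov distribution has no atoms.

The estimates do not depend on the dimension. Add to an arbitrary bounded stationary sequence of $N\times N$ matrices, $N$ even, a small Gaussian noise in a bounded number of fixed directions built from a quantum expander. Then $\lambda_i-\lambda_j\geq c(\sigma)>0$ whenever $j-i\geq\sigma N$, uniformly in large $N$. With this noise, the limits $n\to\infty$ and $N\to\infty$ commute.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent identically distributed random operators in a von Neumann algebra with a finite trace, and let $\Pi_n=X_1\cdots X_n$. The basic examples are the algebra of $N\times N$ matrices and the algebra of a free group, which can be pictured as the case $N=\infty$. As $n$ grows, the spectral distribution of $n^{-1}\log|\Pi_n|$ converges to a non-random measure $\nu$, the \emph{Lyapunov distribution}. We ask when $\nu$ differs from a point mass and, more ambitiously, when it has no atoms at all.

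For matrices, $\nu$ puts mass $1/N$ on each Lyapunov exponent, and the theory was built in three steps. Furstenberg and Kesten (1960) proved that the growth rate exists. Furstenberg (1963) found when the exponents are not all equal. Guivarc'h and Raugi (1985) and Goldsheid and Margulis (1989) found when they are all distinct. The last two steps use stationary measures on compact flag manifolds, and extensions to infinite dimension, starting with Ruelle (1982), have mostly kept some form of compactness.

Products of non-compact operators were studied by Kargin (2007), who found the growth rate of the norm when the factors are free. In that case the $S$-transform also gives a formula for $\nu$; see Kargin (2008), Tucci (2010), and Haagerup and M\"oller (2013). Bowen, Hayes and Lin (2021) proved a multiplicative ergodic theorem for general cocycles in tracial algebras. This completes the first step. To our knowledge, no general counterpart of the second or the third step has been available.

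We prove such a counterpart. Roughly, suppose that a short product puts any two given subspaces in general position. Then an atom of $\nu$ can occur only if the corresponding ratios of singular values are bounded over all products. In the algebra of a free group, the hypothesis holds as soon as $X_i$ takes two non-commuting values in the group with positive probability. The rest of the law is arbitrary, and it may have finite support. The conclusion is that $\nu$ has no atoms unless $X_i$ is a scalar multiple of a unitary.

The commutative case is quite different. There the law of large numbers makes $\nu$ a point mass as soon as $\E\log|X_i|$ is a scalar, although the ratios of singular values may be unbounded. We show by an example that this behavior also occurs in non-amenable factors.

Our results also say something new about matrices. Atnip et al.\ (2023) and Bednarski, DeWitt and Quas (2025) bounded the gaps between exponents from below for sequences perturbed by noise with a density on all matrices. Their constants depend on $N$. Drogin (2026) obtained gaps of the optimal order $1/N$ for Ginibre perturbations and for transfer matrices with GOE blocks. These results concern consecutive exponents, and they use order $N^2$ random variables at every step. We separate exponents whose indices differ by a fixed fraction of $N$, using a number of random variables per step that does not grow with $N$. The same noise makes the Lyapunov spectrum of large matrices converge to that of their limit in $\ast$-moments. This resembles the regularization of the Brown measure by \'Sniady (2002), where the noise is a full Gaussian matrix.

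Several ideas in the proofs come from elsewhere. The words \emph{pinching} and \emph{twisting} are used in the spirit of Avila and Viana (2007). In place of stationary measures we use an induction on scales, which is reminiscent of Goldstein and Schlag (2001). Lemma \ref{halftree} is a form of the $L^4$ estimate of Ozawa (2010) and of the Cotlar identity of Mei and Ricard (2017). Houdayer and Ioana (2024) used the work of Mei and Ricard to prove related uniform freeness results. The passage to a leading coefficient in Lemma \ref{gausstwist} follows the subharmonicity method of Herman (1983).

Section 2 states the theorems, and Section 3 collects the tools. Sections 4 to 7 contain the proofs. Section 8 lists what remains open.

\section{Results}

Throughout, $\A$ is a von Neumann algebra with separable predual, $\tau$ is a faithful normal tracial state, and $\|A\|_2=\tau(A^*A)^{1/2}$. A \emph{random operator} is a map from a probability space to $\A$ which is Borel for $\|\cdot\|_2$. The symbols $\Prob$ and $\E$ refer to this classical randomness.

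For $A\in\A$, $\eta\geq0$ and $0<t<1$, put
\[
r_\eta(A)=\tau\big(\one_{(\eta,\infty)}(|A|)\big),\qquad
\mu_t(A)=\inf\{\eta\geq 0:\ r_\eta(A)\leq t\}.
\]
For matrices, $r_\eta$ is the fraction of singular values above $\eta$, and $\mu_t$ lists the singular values in decreasing order. The number $r_0(A)$ is the \emph{rank} of $A$. The Fuglede--Kadison determinant is given by $\log\Delta(A)=\int_0^1\log\mu_t(A)\,dt$. If $\Delta(A)>0$ and $s<t$, we define the \emph{gap}
\[
G_{s,t}(A)=\log\mu_s(A)-\log\mu_t(A)\geq0 .
\]

Let $X_i$ be a stationary ergodic sequence of random operators with
\begin{equation}\label{moment}
\E\log^+\|X_1\|<\infty,\qquad \E\log\Delta(X_1)>-\infty .
\end{equation}
As we recall in Section 3, there is a non-increasing right-continuous function $\lambda$ on $(0,1)$ such that
\begin{equation}\label{lyap}
n^{-1}\log\mu_t(\Pi_n)\to\lambda(t)
\end{equation}
at each continuity point of $\lambda$, almost surely and in expectation. The Lyapunov distribution $\nu$ is the image of Lebesgue measure under $\lambda$. Its atoms correspond to the intervals on which $\lambda$ is constant.

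\begin{definition}
A random operator $W$ is \emph{$(\delta,C)$-twisting} if for every two projections $p,q\in\A$, with probability at least $1-\delta$,
\[
\|W\|\leq e^C\quad\text{and}\quad r_{e^{-C}}(qWp)\geq\min\{\tau(p),\tau(q)\}-\delta .
\]
A sequence of independent random operators is \emph{twisting}, with exponent $\alpha\geq1$, if for each $\delta\in(0,1/2]$ there is an integer $m(\delta)\leq\delta^{-\alpha}$ such that every product of $m(\delta)$ consecutive terms is $(\delta,\delta^{-\alpha})$-twisting.
\end{definition}

Thus $qWp$ should have nearly the largest possible rank, but its singular values may be exponentially small. Since $\delta\leq1/2$, any bounds on $m$ and $C$ that are polynomial in $1/\delta$ suffice.

\begin{definition}
The sequence is \emph{pinching at $(s,t)$} if for each $R$ there are an integer $\ell(R)$ and a number $\pi(R)>0$ such that every product of $\ell(R)$ consecutive terms has $G_{s,t}\geq R$ with probability at least $\pi(R)$.
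\end{definition}

For identically distributed terms, pinching fails only if $G_{s,t}(\Pi_n)$ is almost surely bounded by a constant that does not depend on $n$.

\begin{theorem}\label{criterion}
Suppose that $X_i$ are independent, identically distributed and twisting, and that (\ref{moment}) holds. Then $\lambda$ is non-constant on an open interval $I\subset(0,1)$ if and only if the sequence is pinching at some pair $s<t$ in $I$. In particular, $\nu$ has no atoms if and only if the sequence is pinching at every pair.
\end{theorem}

Let $F$ be a countable free group of rank at least two, and let $L(F)\supset F$ be its von Neumann algebra.

\begin{theorem}\label{free}
Let $X_i$ be independent identically distributed invertible elements of $L(F)$ with $\E\log\max\{\|X_1\|,\|X_1^{-1}\|\}<\infty$. Suppose that the semigroup generated by the atoms of their law contains two non-commuting elements of $F$. Then one of the following holds:\newline
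(1) $X_1$ is almost surely a scalar multiple of a unitary, and $\nu$ is a point mass;\newline
(2) $\nu$ has no atoms.
\end{theorem}

For example, let $X_i$ be chosen at random from $\{a,b,x\}$, where $a,b$ are generators of $F$ and $x$ is any invertible element with $|x|$ non-scalar. Then $\nu$ has no atoms. Here $x$ need not be free from $a$ and $b$.

The theorem fails in the slightly larger factor $L(\mathbb{Z}_2\wr F)$. Let $z$ generate the copy of $\mathbb{Z}_2$ at the identity, and choose $X_i$ uniformly from $\{a,b,e^z,e^{-z}\}$. Then $\Pi_n=e^{S_n}g_n$, where $g_n\in F$ and $S_n$ is a sum of commuting conjugates of $z$ with independent signs. Hence $\E\|S_n\|_2^2\leq n$ and $\nu$ is the point mass at $0$. The products $(e^{jz}a)^k$ show that this sequence is pinching at every pair. So twisting cannot be dropped from Theorem \ref{criterion}.

We turn to additive noise. A \emph{list} is a finite sequence $(u_0,\dots,u_d)$ of unitaries with $u_0=1$ which contains the adjoint of each of its members. A \emph{conjugate of length $k$} is an operator $wu_jw^*$, where $w$ is a product of $k$ members of the list.

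\begin{definition}
A list is \emph{$\beta$-mixing} if for every $\delta\in(0,1/2]$ and all projections $p,q$ of trace at least $\delta$, there is a conjugate $b$ of length at most $\delta^{-\beta}$ with $\|qbp\|_2\geq\delta/4$.
\end{definition}

Unitaries $v_1,\dots,v_k$ in a tracial algebra $\mathcal{B}$ form a \emph{quantum expander} with constant $\rho<1$ if $\|k^{-1}\sum_j v_jxv_j^*\|_2\leq\rho\|x\|_2$ whenever $\tau(x)=0$.

\begin{proposition}\label{examples}
(1) If $a,b$ are two of the free generators of $F$, then the list $(1,a,a^*,b,b^*)$ is $9$-mixing in $L(F)$.\newline
(2) Let $v_1,\dots,v_k\in\mathcal{B}$ be a quantum expander with constant $\rho$. Then every list in $M_2(\mathcal{B})$ that contains
\[
\begin{pmatrix}v_j&0\\0&1\end{pmatrix}\ (j\leq k),\quad
\begin{pmatrix}i&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
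\]
is $\beta$-mixing, where $\beta$ depends only on $\rho$.
\end{proposition}

Fix $K,\varepsilon>0$. Let $Y_i$ be any stationary ergodic sequence with $\|Y_i\|\leq K$. Let $\theta_{ij}$ be independent standard real Gaussian variables, independent of the sequence $Y_i$, and put
\begin{equation}\label{model}
X_i=Y_i+\varepsilon\sum_{j=0}^d\theta_{ij}u_j .
\end{equation}
We say that a unitary is \emph{uniform of order $N$} if its spectral measure is uniform on the $N$-th roots of unity or, when $N=\infty$, on the circle.

\begin{theorem}\label{noise}
For every $\sigma\in(0,1)$ there is $c=c(\sigma,d,\beta,K,\varepsilon)>0$ with the following property. If the list is $\beta$-mixing and $u_1$ is uniform of order $N\geq12/\sigma$, then for the sequence (\ref{model})
\[
\lambda(s)-\lambda(t)\geq c\qquad\text{whenever } t-s\geq\sigma .
\]
In particular, if $N=\infty$, then $\nu$ has no atoms.
\end{theorem}

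\begin{corollary}\label{matrices}
There is an absolute constant $d$, and for each even $N$ there are $N\times N$ unitary matrices $u_0,\dots,u_d$, such that the Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_N$ of every sequence (\ref{model}) satisfy
\[
\lambda_i-\lambda_j\geq c(\sigma,K,\varepsilon)>0\qquad\text{whenever } j-i\geq\sigma N\geq 12 .
\]
\end{corollary}

\begin{corollary}\label{gamma}
A II$_1$ factor contains a twisting sequence if and only if it does not have property $\Gamma$. In that case it contains a list for which every sequence (\ref{model}) has a Lyapunov distribution without atoms.
\end{corollary}

For the last theorem, let $\A^{(N)}$ be a sequence of tracial algebras, for instance matrix algebras. Suppose that each of them contains a $\beta$-mixing list $(u^{(N)}_0,\dots,u^{(N)}_d)$ and operators $y^{(N)}_1,\dots,y^{(N)}_k$ of norm at most $K$, where $\beta,d,k,K$ do not depend on $N$. Let $\iota_i$ be a stationary ergodic sequence in $\{1,\dots,k\}$. Denote by $\nu^{(N)}$ the Lyapunov distribution of (\ref{model}) with $Y_i=y^{(N)}_{\iota_i}$.

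\begin{theorem}\label{limit}
Suppose that the joint $\ast$-moments of $(u^{(N)},y^{(N)})$ converge to those of a tuple $(u,y)$ in $\A$. Then $\nu^{(N)}$ converges weakly to the Lyapunov distribution $\nu$ of the sequence (\ref{model}) built from $(u,y)$. If each $u_1^{(N)}$ is uniform of order $N$, then $\nu$ has no atoms.
\end{theorem}

Without noise the convergence fails, even for constant $Y_i$. Take the cyclic shift of $\mathbb{C}^N$ and replace one of its non-zero entries by $e^{-N}$. All exponents of this matrix equal $-1$, while its limit is unitary.

\section{Preliminaries}

We use the following standard properties of singular values, for which see Fack and Kosaki (1986). We have $r_\eta(A^*)=r_\eta(A)$, and $\mu_t(A)\leq\eta$ if and only if $r_\eta(A)\leq t$. Also,
\begin{equation}\label{rank}
r_{\eta\|B\|\|B'\|}(BAB')\leq r_\eta(A),\qquad
r_{\eta+\eta'}(A+B)\leq r_\eta(A)+r_{\eta'}(B),
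\end{equation}
and $|\mu_t(A)-\mu_t(B)|\leq\|A-B\|$. The function $L_t(A)=\int_0^t\log\mu_s(A)\,ds$ satisfies $L_t(AB)\leq L_t(A)+L_t(B)$, and $\Delta$ is multiplicative.

Since $t\log\Delta(A)\leq L_t(A)\leq t\log\|A\|$, condition (\ref{moment}) and the subadditive ergodic theorem of Kingman (1973) show that $n^{-1}L_t(\Pi_n)$ converges almost surely and in $L^1$. The limit is a finite concave function of $t$, and $\lambda$ is its right derivative. Now (\ref{lyap}) follows from the inequalities $L_{t+h}-L_t\leq h\log\mu_t\leq L_t-L_{t-h}$.

One construction will be used three times. Let $p,q$ be projections, $Z=qTp$, and $\eta>0$. Put
\[
p_1=\one_{(\eta,\infty)}(|Z|)\leq p,\qquad q_1=\one_{(\eta,\infty)}(|Z^*|)\leq q .
\]
Both projections have trace $r_\eta(Z)$, and $Zp_1=q_1Z=q_1Tp_1$. By the polar decomposition there is $V\in p_1\A q_1$ with
\begin{equation}\label{large}
\|V\|\leq1/\eta,\qquad VTp_1=p_1,\qquad q_1TV=q_1 .
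\end{equation}
We call $(p_1,q_1,V)$ the \emph{large part} of $Z$ at level $\eta$.

Finally, Brown (1986) proved that for every $A\in\A$ there is a compactly supported probability measure $\omega_A$ on $\mathbb{C}$ such that
\begin{equation}\label{brown}
\log\Delta(z-A)=\int\log|z-z'|\,d\omega_A(z')\qquad\text{for all } z\in\mathbb{C}.
\end{equation}

\begin{lemma}\label{poly}
Let $Q$ be a polynomial of degree $m$ with coefficients in $\A$ and scalar leading coefficient $\gamma^m$, $\gamma>0$. If $\zeta$ is a standard real Gaussian variable, then $\E\log\Delta(Q(\zeta))\geq m(\log\gamma-1)$.
\end{lemma}

\textbf{Proof:} We may assume that $\gamma=1$. Let $A\in M_m(\A)$ be the companion matrix of $Q$. Elementary row and column operations, which preserve $\Delta$, turn $z-A$ into $Q(z)\oplus1\oplus\dots\oplus1$. With the normalized trace on $M_m(\A)$ this gives $\Delta(Q(z))=\Delta(z-A)^m$. It remains to use (\ref{brown}) and the bound $\E\log^-|\zeta-z'|\leq2/\sqrt{2\pi}<1$. QED.

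\medskip
Applied to the term $\varepsilon\theta_{i0}u_0$, the lemma shows that the sequence (\ref{model}) satisfies (\ref{moment}).

\medskip
\textbf{Proof of Proposition \ref{examples}:} Let $\tau(p),\tau(q)\geq\delta$, and note that $\|qgp\|_2^2=\tau(qgpg^*)$.

(1) Put $J=\lceil16\delta^{-4}\rceil\leq\delta^{-9}$ and $g_j=b^jab^{-j}$ for $j\leq J$. These elements are free generators of a subgroup, so $\|\sum g_j\|\leq2\sqrt J$ by Akemann and Ostrand (1976). The conjugation representation on $\ell^2(F\setminus\{1\})$ has cyclic stabilizers. Hence it is weakly contained in the regular representation, and the same norm bound holds for it. Therefore the average of $\tau(qg_jpg_j^*)$ is at least $\tau(p)\tau(q)-2/\sqrt J\geq\delta^2/2$.

(2) Choose the least $\ell$ with $\rho^\ell\leq\delta^2/3$. Let $v$ be a product of $\ell$ independent uniformly chosen $v_j$, and let $P$ be chosen uniformly from the three Pauli matrices. Put $\bar p=(\mathrm{id}\otimes\tau)(p)\in M_2(\mathbb{C})$. The mean of $(1\otimes v)p(1\otimes v)^*$ is within $\rho^\ell$ of $\bar p\otimes1$ in $\|\cdot\|_2$. Also $\sum_PP\bar pP=2\,\mathrm{Tr}(\bar p)-\bar p\geq2\tau(p)$. Thus the mean of $\|q(P\otimes v)p\|_2^2$ is at least $2\delta^2/3-\rho^\ell$, and $\|q(P\otimes v)p\|_2\geq\delta/2$ for some $P$ and $v$.

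The operators
\[
\begin{pmatrix}0&v\\v^*&0\end{pmatrix},\qquad \begin{pmatrix}0&iv\\-iv^*&0\end{pmatrix},
\]
and those obtained by replacing $v$ with $v^*$, are conjugates of length $\ell+1$. For the two off-diagonal Pauli matrices, $P\otimes v$ is a combination of these four operators with coefficients of modulus $1/2$. The diagonal one is obtained from $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ by conjugation with the last matrix in the statement. So some conjugate $b$ of length $\ell+2$ has $\|qbp\|_2\geq\delta/4$. QED.

\section{Proof of Theorem \protect\ref{criterion}}

We first show that a twisting factor makes singular values multiply, at the price of a small shift of the index $t$. Then we double the length of the product repeatedly and keep the total shift small.

\begin{lemma}\label{junction}
Let $A,B\in\A$ have positive determinants, and let $W$ be $(\delta,C)$-twisting with $C\geq1$. If $2\delta<t<1-2\delta$, then each of the inequalities
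\[
\mu_{t-2\delta}(AWB)\geq e^{-C}\mu_t(A)\mu_t(B),\qquad
\mu_{t+2\delta}(AWB)\leq e^{4C}\mu_t(A)\mu_t(B)
\]
holds with probability at least $1-\delta$.
\end{lemma}

\textbf{Proof:} Put $a=\mu_t(A)$, $b=\mu_t(B)$ and $\eta=e^{-C}$.

For the first inequality take $q=\one_{[a,\infty)}(|A|)$ and $p=\one_{[b,\infty)}(|B^*|)$. Both traces are at least $t$. We can write $q=A'A$ and $p=BB'$ with $\|A'\|\leq1/a$ and $\|B'\|\leq1/b$. Then $qWp=A'(AWB)B'$. By (\ref{rank}), with probability at least $1-\delta$,
\[
r_{ab\eta}(AWB)\geq r_\eta(qWp)\geq t-\delta>t-2\delta .
\]

For the second inequality take $q=\one_{(a,\infty)}(|A|)$ and $p=\one_{(b,\infty)}(|B^*|)$. Now both traces are at most $t$. Suppose that the event in the definition of twisting occurs. Let $(p_1,q_1,V)$ be the large part of $qWp$ at level $\eta$, and let $r=\tau(p_1)$. By (\ref{large}), the operator $S=W-WVW$ satisfies $Sp_1=0$ and $q_1S=0$, and $\|S\|\leq e^C+e^{3C}\leq e^{4C}$. Consequently,
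\[
W-(1-q)S(1-p)=WVW+(q-q_1)S+(1-q)S(p-p_1).
\]
The right side has rank at most $\tau(p)+\tau(q)-r\leq t+\delta$. Since $\|A(1-q)\|\leq a$ and $\|(1-p)B\|\leq b$, the operator $AWB$ differs by rank at most $t+\delta$ from an operator of norm at most $e^{4C}ab$. QED.

\begin{lemma}\label{gapsum}
Let $A,W,B$ be random operators with positive determinants. Suppose that $W$ is $(\delta,C)$-twisting, $C\geq1$, and independent of $(A,B)$. If $2\delta<s<t<1-2\delta$, then
\[
\E\,G_{s-2\delta,t+2\delta}(AWB)\geq(1-2\delta)\big[\E\,G_{s,t}(A)+\E\,G_{s,t}(B)\big]-5C .
\]
\end{lemma}

\textbf{Proof:} Condition on $A$ and $B$, and apply the first inequality of Lemma \ref{junction} at $s$ and the second at $t$. With probability at least $1-2\delta$, the gap on the left is at least $G_{s,t}(A)+G_{s,t}(B)-5C$. In the remaining cases it is non-negative. QED.

\medskip
The next proposition does not require identical distributions.

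\begin{proposition}\label{linear}
Let $X_i$ be independent, with $\Delta(X_i)>0$ almost surely. Suppose that the sequence is twisting with exponent $\alpha$ and pinching at $(s,t)$. Let $0<\sigma<\min\{s,1-t\}$. Then there are $c>0$ and integers $n_k\to\infty$ such that
\[
\E\,G_{s-\sigma,t+\sigma}(\Pi_{n_k})\geq cn_k .
\]
They depend only on $\alpha$, $\sigma$, and the functions $m,\ell,\pi$ of Definitions 1 and 2.
\end{proposition}

\textbf{Proof:} For $k\geq0$ put
\[
\delta_k=\frac{\sigma}{16(k+1)^2},\qquad C_k=\delta_k^{-\alpha},\qquad m_k=m(\delta_k),\qquad M=\sum_{k\geq0}2^{-k}C_k .
\]
Then $\sum\delta_k\leq\sigma/8$ and $1\leq M<\infty$. Let $I_0=(s-4\delta_0,t+4\delta_0)$, and obtain the pair $I_{k+1}$ from $I_k$ by moving each endpoint outward by $2\delta_k$. All these pairs stay within $\sigma/2$ of $(s,t)$.

Take $R=100M$ and an integer $J$ with $(1-\pi(R))^J\leq1/2$. Define
\[
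n_0=J\big(\ell(R)+2m_0\big),\qquad n_{k+1}=2n_k+m_k .
\]
Let $\gamma_k$ be the infimum of $\E\,G_{I_k}$ over all products of $n_k$ consecutive terms.

Write a product of $n_0$ terms as $\prod_{j\leq J}W_jP_jW_j'$, where $P_j$ has length $\ell(R)$ and $W_j,W_j'$ have length $m_0$. With probability at least $1/2$, some $P_j$ has $G_{s,t}(P_j)\geq R$. Condition on $P_1,\dots,P_J$ and take the first such $j$. The conditioning does not affect $W_j$ and $W_j'$. The product has the form $AW_j(P_jW_j'B)$, so two applications of Lemma \ref{gapsum} give
\[
\gamma_0\geq\tfrac12\big[(1-4\delta_0)R-10C_0\big]\geq20M .
\]

Next, split a product of $n_{k+1}$ terms into pieces of lengths $n_k,m_k,n_k$. Lemma \ref{gapsum} gives $\gamma_{k+1}\geq2(1-2\delta_k)\gamma_k-5C_k$. Hence
\[
2^{-k}\gamma_k\geq\gamma_0\prod_{j}(1-2\delta_j)-\tfrac52M\geq1 .
\]
On the other hand, $2^{-k}n_k\leq n_0+M$. So we can take $c=1/(n_0+M)$. QED.

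\medskip
Now suppose that the sequence in Theorem \ref{criterion} is pinching at a pair $s<t$ in $I$. Choose continuity points $s'<s$ and $t'>t$ of $\lambda$ in $I$. Proposition \ref{linear} and (\ref{lyap}) give $\lambda(s')-\lambda(t')\geq c>0$. If the sequence is pinching at no pair in $I$, then all gaps inside $I$ are bounded, and (\ref{lyap}) shows that $\lambda$ is constant on $I$. The last claim of the theorem follows because $G_{s,t}$ increases with the interval $(s,t)$.

\section{Proof of Theorem \protect\ref{free}}

If $X_1$ is almost surely a multiple of a unitary, then $|\Pi_n|$ is a scalar and $\nu$ is a point mass. Otherwise we will show that the sequence is twisting and that it is pinching at every pair. The main difficulty is that the estimate for twisting must be uniform over all projections in $L(F)$.

We identify $x\in L(F)$ with the vector $(x(g))_{g\in F}\in\ell^2(F)$ of its coefficients. The group acts on its Cayley tree by left translations. A \emph{half-tree} is the vertex set of one of the two components obtained by deleting an edge. For a half-tree $T$, let $P_T$ be the projection of $\ell^2(F)$ onto $\ell^2(T)$, and put
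\[
N(T)=\{g\neq1:\ gT\cap T\neq\emptyset\},\qquad
e_T(y)=\Big(\sum_{g\in N(T)}|y(g)|^2\Big)^{1/2}.
\]

\begin{lemma}\label{halftree}
Let $x,y\in L(F)$, $\|x\|\leq1$, and $\xi=P_Tx$. Then
\[
\big|\langle y\xi,\xi\rangle-\tau(y)\|\xi\|_2^2\big|\leq3e_T(y).
\]
\end{lemma}

\textbf{Proof:} Put $\zeta=x-\xi$, and write $c_{\phi\psi}(g)=\langle g\phi,\psi\rangle$ for vectors $\phi,\psi$. Right multiplication by $x^*$ is a contraction of $\ell^2(F)$. Therefore the functions $c_{x\xi}$, $c_{\xi x}$ and $c_{xx}$ have $\ell^2$-norm at most $1$.

For each $g$, one of the four sets $gT\cap T$, $gT\cap T^c$, $gT^c\cap T$, $gT^c\cap T^c$ is empty, because we are in a tree. So one of $c_{\xi\xi},c_{\xi\zeta},c_{\zeta\xi},c_{\zeta\zeta}$ vanishes at $g$. Accordingly, $c_{\xi\xi}(g)$ equals
\[
0,\qquad c_{\xi x}(g),\qquad c_{x\xi}(g),\qquad\text{or}\qquad c_{\xi x}(g)+c_{x\xi}(g)-c_{xx}(g).
\]
It follows that $c_{\xi\xi}$ has $\ell^2$-norm at most $3$. If $y$ is a finite sum of group elements, the difference to be estimated is $\sum_{g\in N(T)}y(g)c_{\xi\xi}(g)$, and the Cauchy--Schwarz inequality applies. The general case follows by strong approximation of $y$. QED.

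\begin{lemma}\label{disjoint}
If $T_1,\dots,T_J$ are disjoint half-trees, then $\sum_je_{T_j}(y)^2\leq2\|y\|_2^2$.
\end{lemma}

\textbf{Proof:} An element $g\neq1$ translates along an axis. Suppose that $T$ contains neither end of this axis. Then $T$ is disjoint from the axis and projects to a single point of it, while $gT$ projects to a different point. So $g\notin N(T)$. Hence $g$ belongs to at most two of the sets $N(T_j)$. QED.

\begin{lemma}\label{transversal}
Let $p,q$ be projections with $\tau(q)-\tau(p)=\sigma>0$. Let $w\in F$, let $T$ be a half-tree, and put $T'=w^{-1}T^c$. Then
\[
r_{\sigma/4}(qwp)\geq\tau(p)-96\,\sigma^{-2}\big(e_T(q)+e_{T'}(p)\big).
\]
\end{lemma}

\textbf{Proof:} Put $\tilde p=wpw^*$ and $x=\tilde p-\one_{(\sigma/4,\infty)}(|q\tilde p|)$. This is a projection with $\tau(x)=\tau(p)-r_{\sigma/4}(qwp)$. It satisfies $\tilde px=x$ and $\|qx\|_2\leq(\sigma/4)\|x\|_2$. We may assume that $x\neq0$.

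Let $\xi=P_Tx$ and $\zeta=x-\xi$, so that $w^{-1}\zeta=P_{T'}(w^{-1}x)$. Lemma \ref{halftree} gives
\[
\|(1-q)\xi\|_2^2\leq(1-\tau(q))\|\xi\|_2^2+3e_T(q),\qquad
\|\tilde p\zeta\|_2^2\leq\tau(p)\|\zeta\|_2^2+3e_{T'}(p).
\]
Now $\|x\|_2^2=\langle qx,\xi\rangle+\langle x,(1-q)\xi\rangle+\langle x,\tilde p\zeta\rangle$. Dividing by $\|x\|_2$, we obtain
\[
\|x\|_2\leq\tfrac\sigma4\|x\|_2+\sqrt{1-\tau(q)}\,\|\xi\|_2+\sqrt{\tau(p)}\,\|\zeta\|_2+\sqrt{3e_T(q)}+\sqrt{3e_{T'}(p)} .
\]
The second and third terms add up to at most $\sqrt{1-\sigma}\,\|x\|_2\leq(1-\sigma/2)\|x\|_2$. Hence $(\sigma/4)\|x\|_2\leq\sqrt{3e_T(q)}+\sqrt{3e_{T'}(p)}$, and squaring gives the claim. QED.

\medskip
Let $a,b$ be the non-commuting elements in the theorem. We are free to replace them by positive powers, so we may assume that for some integer $j_0$ and some $\kappa>0$,
\[
\Prob(\Pi_{j_0}=a)\geq\kappa,\qquad\Prob(\Pi_{j_0}=b)\geq\kappa .
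\]
The axes of $a$ and $b$ have four distinct ends. After passing once more to a common high power, and adjusting $j_0$ and $\kappa$, we can find four disjoint half-trees $T_a^\pm,T_b^\pm$ such that $c$ maps the complement of $T_c^-$ onto $T_c^+$ for $c=a,b$.

For a word $w=c_1\cdots c_L\,c\,c_L'\cdots c_1'$ in the letters $a,b$, put
\begin{equation}\label{trees}
T^+(w)=c_1\cdots c_LT_c^+,\qquad T^-(w)=(c_1')^{-1}\cdots(c_L')^{-1}T_c^- .
\end{equation}
Then $w$ maps the complement of $T^-(w)$ onto $T^+(w)$. Each letter $c$ maps $T_a^+\cup T_b^+$ into $T_c^+$. So the $2^{L+1}$ possible half-trees $T^+(w)$ are disjoint. The same is true for $T^-(w)$.

\begin{lemma}\label{word}
Let $\delta\in(0,1/2]$, and let $L$ be the least integer with $2^{L/2}\geq4608\,\delta^{-4}$. Let $w$ be a uniformly random word of length $2L+1$ in $a,b$. Then for all projections $p,q$, with probability at least $1-\delta/3$,
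\[
r_{\delta/8}(qwp)\geq\min\{\tau(p),\tau(q)\}-\delta .
\]
\end{lemma}

\textbf{Proof:} Let $t$ be the minimum of the traces; we may assume that $t>\delta$. Since $L(F)$ is a II$_1$ factor, we can pass to subprojections with $\tau(q)=t$ and $\tau(p)=t-\delta/2$. This does not increase the left side. Apply Lemma \ref{transversal} with $\sigma=\delta/2$, $T=T^+(w)$ and $T'=T^-(w)$. By Lemma \ref{disjoint}, both $e_T(q)$ and $e_{T'}(p)$ have mean at most $2^{-L/2}$. So the error term has mean at most $768\,\delta^{-2}2^{-L/2}\leq\delta^2/6$. It exceeds $\delta/2$ with probability at most $\delta/3$. QED.

\begin{lemma}
The sequence $X_i$ is twisting.
\end{lemma}

\textbf{Proof:} Take $\delta$, $L$ and $w$ from Lemma \ref{word}. Put $\ell=j_0(2L+1)$ and $\pi=\kappa^{2L+1}$. The law of $\Pi_\ell$ dominates $\pi$ times the law of $w$. Let $J=\lceil3/(\pi\delta)\rceil$ and $m=J\ell$. Since $L=O(\log(1/\delta))$, the number $m$ is bounded by a polynomial in $1/\delta$.

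Split $W=\Pi_m$ into $J$ blocks of length $\ell$. On a larger probability space we can mark the blocks independently, each with probability $\pi$, so that the product over a marked block has the law of $w$. The probability that no block is marked is at most $e^{-3/\delta}\leq\delta/3$. Otherwise write $W=W'wW''$, where $w$ comes from the first marked block, and condition on the marks and on the other blocks.

Let $p'$ and $q'$ be the range projections of $W''p$ and $(W')^*q$. They have the same traces as $p$ and $q$, and
\[
q'wp'=\big[q'(W')^{-1}\big]\,qWp\,\big[(W'')^{-1}p'\big].
\]
Lemma \ref{word} applies to $p',q'$. Put $M=3m\delta^{-1}\E\log\max\{\|X_1\|,\|X_1^{-1}\|\}$. By Markov's inequality, with probability at least $1-\delta/3$ both $\|W\|$ and $\|(W')^{-1}\|\,\|(W'')^{-1}\|$ are at most $e^M$. Together with (\ref{rank}), this shows that $W$ is $(\delta,M+\log(8/\delta))$-twisting. QED.

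\medskip
To prove pinching, we imitate a product of free variables.

\begin{lemma}\label{freeword}
There are words $w_j$ in the letters $a,b$ which converge in $\ast$-moments, jointly with $L(F)$, to a Haar unitary free from $L(F)$.
\end{lemma}

\textbf{Proof:} Take two infinite sequences $(c_i)$ and $(c_i')$ of letters, and put $w_j=c_1\cdots c_j\,a\,c_j'\cdots c_1'$. The half-trees $T_j^\pm=T^\pm(w_j)$ in (\ref{trees}) converge to ends $\xi^\pm$ of the tree, and different sequences give different ends. The group is countable, and each $g\neq1$ fixes only two ends. So we can choose the sequences in such a way that $\xi^+$ and $\xi^-$ have trivial stabilizers and lie in different orbits.

Consider a product $g_0w_j^{\epsilon_1}g_1\cdots w_j^{\epsilon_k}g_k$, where $k\geq1$, $\epsilon_i=\pm1$, $g_i\in F$, and $g_i\neq1$ whenever $\epsilon_i\neq\epsilon_{i+1}$. For large $j$, the set $g_iT_j^{\epsilon_{i+1}}$ is disjoint from $T_j^{-\epsilon_i}$ for $0<i<k$, and the vertices $g_k$ and $g_0^{-1}$ lie outside $T_j^\pm$. Then the product sends the vertex $1$ into $g_0T_j^{\epsilon_1}$, which does not contain $1$. So the product is non-trivial and has trace zero. This proves the claim for group elements. Kaplansky's density theorem extends it to $L(F)$. QED.

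\begin{lemma}
If $|X_1|$ is non-scalar with positive probability, then the sequence $X_i$ is pinching at every pair $(s,t)$.
\end{lemma}

\textbf{Proof:} By separability, there are a number $K$ and an invertible $x$ with $|x|$ non-scalar such that all the sets
\[
B_j=\{x':\ \|x'\|\leq K,\ \|x'-x\|_2<1/j\}
\]
have positive probability for $X_1$. Let $\omega$ be the spectral measure of $x^*x$, and let $u$ be a Haar unitary free from $x$. Up to a unitary factor, $(xu)^k$ is the product of the $\ast$-free variables $u^ixu^{-i}$, $0\leq i<k$. So the spectral measure of $|(xu)^k|^2$ is $\omega^{\boxtimes k}$; see Section 5 of Kargin (2007).

Theorem 2 of Haagerup and M\"oller (2013) states, in particular, the following. If $\omega$ is a probability measure on $(0,\infty)$ other than a point mass, then the image of $\omega^{\boxtimes k}$ under $y\mapsto y^{1/k}$ converges weakly to a measure on $(0,\infty)$ without atoms. Fix $s<s'<t'<t$ and $R$. It follows that $G_{s',t'}((xu)^k)>R$ for some $k$.

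By Lemma \ref{freeword}, the spectral measure of $|x_1w_jx_2w_j\cdots x_kw_j|$ converges weakly to that of $|(xu)^k|$ as $j\to\infty$, uniformly in $x_1,\dots,x_k\in B_j$. So for a large $j$, all these products have $G_{s,t}\geq R$. For a suitable $n$, the product $\Pi_n$ is of this form with positive probability. QED.

\medskip
Theorem \ref{free} now follows from Theorem \ref{criterion}.

\section{Proof of Theorem \protect\ref{noise}}

We condition on the sequence $Y_i$, so that the $X_i$ become independent. All estimates will be uniform over deterministic sequences with $\|Y_i\|\leq K$.

The plan for twisting is as follows. Given $p$ and $q$, we construct one product $T$ of noise directions for which $qTp$ has nearly full rank. Then we view the random product as a polynomial whose leading coefficient is a multiple of $T$. This coefficient does not involve the $Y_i$.

\begin{lemma}\label{step}
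Let $\delta\in(0,1/2]$, $0<\eta\leq1$ and $\|T-1\|\leq\delta/8$. Suppose that the list is $\beta$-mixing and that $r_\eta(qTp)<\min\{\tau(p),\tau(q)\}-\delta$. Then there are a conjugate $b$ of length $\lfloor\delta^{-\beta}\rfloor$ and a number $z\in\{0,\delta\eta/256\}$ such that, with $\eta'=(\delta/256)^2\eta$,
\[
r_{\eta'}\big(q(1+zb)Tp\big)\geq r_\eta(qTp)+\delta^2/800 .
\]
\end{lemma}

\textbf{Proof:} Let $(p_1,q_1,V)$ be the large part of $Z=qTp$ at level $\eta$, and let $r=\tau(p_1)$. Put $p_2=p-p_1$ and $q_2=q-q_1$. The operator $Z$ is block diagonal, with blocks $Z_i=q_iZp_i$.

Both $p_2$ and $q_2$ have trace above $\delta$, so there is a conjugate $b$ with $\|q_2bp_2\|_2\geq\delta/4$. Then $D=q_2bTp_2$ has $\|D\|_2\geq\delta/8$ and $\|D\|\leq2$. From $\|D\|_2^2\leq4r_{\delta/16}(D)+\delta^2/256$ we get $r_{\delta/16}(D)\geq\delta^2/400$.

Take $z=\delta\eta/256$, so that $4\eta'=z\delta/64$. Let $Z'=Z+zqbTp$, with blocks $Z'_{ij}=q_iZ'p_j$. The block $Z'_{11}$ has an inverse $V'\in p_1\A q_1$ of norm at most $2/\eta$, and the off-diagonal blocks have norm at most $2z$. The Schur complement $S=Z'_{22}-Z'_{21}V'Z'_{12}$ therefore satisfies
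\[
\|S-Z_2-zD\|\leq8z^2/\eta=z\delta/32 .
\]
By (\ref{rank}),
\[
r_{4\eta'}(S)+r_{4\eta'}(Z_2)\geq r_{z\delta/16}(zD)\geq\delta^2/400 .
\]
If the second term on the left is at least $\delta^2/800$, the claim holds with $0$ in place of $z$. Otherwise the first term is at least $\delta^2/800$, and we use the identity
\[
Z'_{11}+S=(1-Z'_{21}V')\,Z'\,(1-V'Z'_{12}).
\]
The outer factors have norm at most $2$, and $4\eta'<\eta/2$. Hence
\[
r_{\eta'}(Z')\geq r_{4\eta'}(Z'_{11}+S)=r+r_{4\eta'}(S)\geq r+\delta^2/800 .
\]
QED.

\begin{lemma}\label{anchor}
Let $\delta\in(0,1/2]$, $J=\lceil800\delta^{-2}\rceil$, $\eta=(\delta/256)^{2J}$, and $m=J(2\lfloor\delta^{-\beta}\rfloor+1)$. For all projections $p,q$ there is a real array $v=(v_{ij})$ with Euclidean norm $0<|v|\leq2\sqrt m$ such that
\[
T=\prod_{i=1}^m\Big(\sum_{j=0}^dv_{ij}u_j\Big)\quad\text{satisfies}\quad r_\eta(qTp)\geq\min\{\tau(p),\tau(q)\}-\delta .
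\]
\end{lemma}

\textbf{Proof:} Start with $T=1$ at level $1$. Apply Lemma \ref{step} $J$ times, taking $z=0$ once its rank hypothesis fails. The numbers $z$ add up to at most $\delta/128$, so the condition $\|T-1\|\leq\delta/8$ is preserved. The rank cannot increase by $\delta^2/800$ at all $J$ steps without reaching the required value. Finally, each factor $1+zwu_jw^*=w(u_0+zu_j)w^*$ is a product of $2\lfloor\delta^{-\beta}\rfloor+1$ real combinations of the list, with non-zero coefficient vectors of norm at most $2$. QED.

\begin{lemma}\label{gausstwist}
If the list is $\beta$-mixing, then the sequence (\ref{model}) is twisting. The exponent $\alpha$ and the function $m(\delta)$ depend only on $d,\beta,K,\varepsilon$.
\end{lemma}

\textbf{Proof:} Take $\delta,\eta,m,v,T$ from Lemma \ref{anchor}, and let $W$ be a product of $m$ consecutive terms. Let $(p_1,q_1,V)$ be the large part of $qTp$ at level $\eta$. If $p_1=0$, the required rank inequality is trivial, so assume that $p_1\neq0$.

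Write the array of Gaussian variables that occur in $W$ as $\zeta v/|v|+\theta'$, where $\zeta$ is standard Gaussian and independent of $\theta'$. For fixed $\theta'$, the operator $Q=VWp_1\in p_1\A p_1$ is a polynomial of degree $m$ in $\zeta$. By (\ref{large}), its leading coefficient is
\[
(\varepsilon/|v|)^mVTp_1=(\varepsilon/|v|)^mp_1 .
\]
Let $\tau_1$ and $\Delta_1$ be the normalized trace and the determinant of $p_1\A p_1$. Lemma \ref{poly} gives
\[
\E\log\Delta_1(Q)\geq-m\big(1+\log^+(2\sqrt m/\varepsilon)\big).
\]
Also $\|Q\|\leq\|W\|/\eta$, and $\E\log^+\|W\|\leq m\log(1+K+\varepsilon(d+1))$. Since $\tau_1(\log^-|Q|)\leq\log^+\|Q\|-\log\Delta_1(Q)$, there is a number $M\geq1$, polynomial in $1/\delta$, which bounds both $\E\,\tau_1(\log^-|Q|)$ and $\E\log^+\|W\|$.

Put $C=2M/\delta^2$. By Markov's inequality, with probability at least $1-\delta$ we have $\|W\|\leq e^C$ and $\tau_1(\log^-|Q|)\leq C\delta$. The last bound implies $r_{e^{-C}}(Q)\geq\tau(p_1)-\delta$. As $Q=V(qWp)p_1$, we conclude that
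\[
r_{\eta e^{-C}}(qWp)\geq\min\{\tau(p),\tau(q)\}-2\delta .
\]
So $W$ is $(2\delta,C+\log(1/\eta))$-twisting. The numbers $m$, $C$ and $\log(1/\eta)$ are bounded by polynomials in $1/\delta$. QED.

\begin{lemma}\label{gausspinch}
Suppose that $u_1$ is uniform of order $N\geq12/\sigma$ and that $t'-s'=\sigma/3$. Then the sequence (\ref{model}) is pinching at $(s',t')$, with functions $\ell$ and $\pi$ that depend only on $\sigma,d,K,\varepsilon$.
\end{lemma}

\textbf{Proof:} Let $h=3+u_1+u_1^*$, so that $1\leq h\leq5$. We have $\mu_t(h)=3+2\cos(\pi\tilde t)$ for some $\tilde t\in[0,1]$ with $|\tilde t-t|\leq1/N\leq\sigma/12$. So $G_{s',t'}(h)\geq g$, where $g>0$ depends only on $\sigma$. Given $R$, choose $\ell$ with $\ell g\geq R+\log3$.

Let $\kappa$ be large. Consider the event that, in $\ell$ consecutive terms, each $\theta_{ij}$ is within $1$ of the coefficient of $u_j$ in $\kappa h/\varepsilon$. On this event $\|X_i-\kappa h\|\leq K+\varepsilon(d+1)$. For a suitable $\kappa=\kappa(\ell,d,K,\varepsilon)$, the product $P$ of these terms then satisfies $\|\kappa^{-\ell}P-h^\ell\|\leq1/2$. Since $h^\ell\geq1$, it follows that $G_{s',t'}(P)\geq\ell g-\log3\geq R$. The probability of the event is bounded below in terms of $\ell,\kappa,d,\varepsilon$. QED.

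\medskip
Let $t-s\geq\sigma$. Apply Proposition \ref{linear} at the pair $(s+\sigma/3,s+2\sigma/3)$, with $\sigma/4$ in place of $\sigma$. By Lemmas \ref{gausstwist} and \ref{gausspinch}, the resulting $c$ and $n_k$ do not depend on the sequence $Y_i$. Averaging over this sequence, we get
\[
\E\,G_{s+\sigma/12,\;s+11\sigma/12}(\Pi_{n_k})\geq cn_k .
\]
Now (\ref{lyap}), used at continuity points in $(s,s+\sigma/12)$ and in $(s+11\sigma/12,t)$, gives $\lambda(s)-\lambda(t)\geq c$. This proves Theorem \ref{noise}.

\medskip
\textbf{Proof of Corollary \ref{matrices}:} Quantum expanders with absolute constants $k$ and $\rho<1$ exist in matrix algebras of every size; see Hastings (2007) and Pisier (2014). Take the list of Proposition \ref{examples}(2) in $M_2(M_{N/2}(\mathbb{C}))$, and include as $u_1$ the diagonal matrix of $N$-th roots of unity. Then apply Theorem \ref{noise}, noting that $\lambda_i=\lambda((i-1/2)/N)$. QED.

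\medskip
\textbf{Proof of Corollary \ref{gamma}:} If $\A$ has property $\Gamma$, it contains an asymptotically central sequence of projections $p_j$ of trace $1/2$. For any random operator $W$ we have $\|(1-p_j)Wp_j\|_2\to0$ almost surely. So $W$ is not $(\delta,C)$-twisting for any $\delta<1/2$ and any $C$.

Otherwise $\A=M_2(\mathcal{B})$, where $\mathcal{B}$ does not have property $\Gamma$. By Theorem 2.1 of Connes (1976), there are finitely many unitaries $v_j\in\mathcal{B}$ and a constant $C$ such that $\|x-\tau(x)\|_2^2\leq C\sum\|v_jx-xv_j\|_2^2$ for all $x\in\mathcal B$. These unitaries, their adjoints, and as many copies of $1$ form a quantum expander. Take the list of Proposition \ref{examples}(2), include a Haar unitary as $u_1$, and apply Lemma \ref{gausstwist} and Theorem \ref{noise}. QED.

\section{Proof of Theorem \protect\ref{limit}}

For the sequence (\ref{model}), put $H_n(t)=n^{-1}\E\log\mu_t(\Pi_n)$. We show that $H_n$ approaches $\lambda$ at a rate that does not depend on the algebra. In this section $t$ ranges over a compact subinterval of $(0,1)$. The letter $C$ denotes constants that depend only on this subinterval and on $d,\beta,K,\varepsilon$.

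\begin{lemma}\label{square}
$\E\,|\log\mu_t(\Pi_n)|^2\leq Cn^2$.
\end{lemma}

\textbf{Proof:} We have
\[
\frac{\log\Delta(\Pi_n)-\log^+\|\Pi_n\|}{1-t}\leq\log\mu_t(\Pi_n)\leq\log^+\|\Pi_n\| .
\]
So it suffices to bound the second moments of $\log^+\|X_i\|$ and $\log^-\Delta(X_i)$. The first bound is clear. For the second, condition on everything except $\theta_{i0}$. By (\ref{brown}) and Jensen's inequality, the second moment is at most $\sup_z\E(\log^-|\varepsilon\theta_{i0}-z|)^2<\infty$. QED.

\begin{lemma}\label{uniform}
Suppose that the list is $\beta$-mixing. Let $\alpha$ be the exponent in Lemma \ref{gausstwist}, and put $\delta=n^{-1/(2\alpha)}$. Then for all $n\geq C$,
\[
\lambda(t+C\delta)-C\sqrt\delta\leq H_n(t)\leq\lambda(t-C\delta)+C\sqrt\delta .
\]
\end{lemma}

\textbf{Proof:} Let $m=m(\delta)\leq\sqrt n$ and $n'=2n+m$. Write $\Pi_{n'}=AWB$, with pieces of lengths $n,m,n$. By stationarity, $A$ and $B$ both have the law of $\Pi_n$. Conditionally on the sequence $Y_i$, the operator $W$ is $(\delta,\sqrt n)$-twisting and independent of $(A,B)$. By Lemma \ref{junction}, the variable
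\[
\Xi=\log\mu_{t-2\delta}(AWB)-\log\mu_t(A)-\log\mu_t(B)
\]
is at least $-\sqrt n$ outside an event of probability at most $\delta$. Lemma \ref{square} and the Cauchy--Schwarz inequality give $\E\,\Xi\geq-\sqrt n-Cn\sqrt\delta$. The second inequality of Lemma \ref{junction} is used in the same way. Since $|H_n(t)|\leq C$ and $n^{-1/2}\leq\sqrt\delta$, we obtain
\[
H_{n'}(t+2\delta)-C\sqrt\delta\leq H_n(t)\leq H_{n'}(t-2\delta)+C\sqrt\delta .
\]
Now iterate the step from $n$ to $n'$. At each step $\delta$ is multiplied by at most $2^{-1/(2\alpha)}$, so the shifts and the errors are summable. It remains to use (\ref{lyap}) and the monotonicity of $H_n$ and $\lambda$ in $t$. QED.

\medskip
Fix $n$ and the values of $\iota_i$ and $\theta_{ij}$. By the convergence of $\ast$-moments, the spectral measure of $|\Pi_n^{(N)}|$ converges weakly to that of $|\Pi_n|$. So $\mu_t(\Pi_n^{(N)})\to\mu_t(\Pi_n)$ for all but countably many $t$. Fubini's theorem and Lemma \ref{square} show that, for almost every $t$, we have $H_n^{(N)}(t)\to H_n(t)$ for all $n$.

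Let $t$ be a continuity point of the function $\lambda$ of the limiting sequence. Choose a continuity point $t'>t$ at which the above convergence holds. For every large $n$, Lemma \ref{uniform}, applied in $\A^{(N)}$, gives
\[
\liminf_{N\to\infty}\lambda^{(N)}(t)\geq H_n(t')-Cn^{-1/(4\alpha)} .
\]
Letting $n\to\infty$ and then $t'\downarrow t$, we get $\liminf\lambda^{(N)}(t)\geq\lambda(t)$. The upper bound is proved in the same way, with $t'<t$. So $\lambda^{(N)}\to\lambda$ at continuity points, which means that $\nu^{(N)}\to\nu$ weakly.

If $u_1^{(N)}$ is uniform of order $N$, the bound of Theorem \ref{noise} passes to the limit. Then $\lambda$ is strictly decreasing and $\nu$ has no atoms. QED.

\section{Concluding Remarks}

We have shown that, for twisting sequences, the Lyapunov distribution has only those atoms that are forced by bounded gaps. Twisting holds for a wide class of laws on free group factors, and for Gaussian noise in boundedly many directions in every II$_1$ factor without property $\Gamma$ and in matrix algebras of even size.

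Our definition of twisting includes a rate. The induction in Proposition \ref{linear} needs only a summable sequence $\delta_k$ for which the lengths $m_k$ and the constants $C_k$ are summable against $2^{-k}$. We do not know whether the rate can be removed altogether, as it can for matrices of a fixed size. In particular, the case in which $X_i$ is chosen from finitely many free positive operators remains open.

The constant in Theorem \ref{noise} comes from rare events and is very small. The proof gives no information about consecutive exponents. It is natural to ask whether $\lambda(s)-\lambda(t)\geq c(t-s)$, which in the case $N=\infty$ would mean that $\nu$ has a bounded density.

\end{document}
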